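\documentclass[reprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{Exact criticality and thermodynamic geometry of charged and rotating quantum BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutral quantum BTZ (qBTZ) black hole has a critical point where the heat capacity and the NTG curvature diverge with the non-mean-field exponents 2 and 3. We determine analytically how far this behavior extends to other quantum black holes. An exact Landau function yields in closed form all critical points of the static electrically charged solution, for any charge and backreaction, at both fixed charge and fixed potential. Among them, only the neutral point has the anomalous exponents. Including rotation, we show that small charges remove this point in the canonical ensemble and split it into two mean-field points in the grand canonical one. In each mixed ensemble it survives along a curve, which gives continuous families of charged rotating black holes with exponents 2 and 3. The neutral amplitudes are exactly $-25\pi/12$ and $\mp375\sqrt3/(256\pi)$, with opposite curvature in the two phases. They vary along one of the new families and are therefore not universal, but we find an amplitude ratio that is.
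\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Treating the cosmological constant as a pressure gives AdS black holes the phase diagrams of familiar substances \cite{Kastor,KM,review}. Their critical points are almost always of mean-field type. The best known exceptions are the isolated critical points of Lovelock gravity, which arise when two ordinary critical points merge \cite{Lovelock1,Lovelock2}. The same exponents occur in black holes corrected by the conformal anomaly \cite{anomaly}.

Criticality can also be probed by the curvature of the space of equilibrium states \cite{Ruppeiner}, for instance in the formulation known as New Thermodynamic Geometry (NTG) \cite{NTG}. At a Van der Waals critical point the normalized curvature diverges with exponent 2 and with the universal amplitude $-1/8$ \cite{WLM,MRW,Hu}.

The quantum BTZ (qBTZ) black hole \cite{EFW} allows these questions to be asked with exact semiclassical backreaction. Its pressure is set by the tension of a brane \cite{origin}, and the neutral static solution has one critical point \cite{JN,reentrant}. Hosseini Mansoori, Pedraza and Rafiee \cite{MPR} studied the coexistence curve numerically. With $t=T/T_c-1$ and $c$ the central charge, they found an entropy jump linear in $|t|$ and
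\begin{equation}\label{fits}
C_P\,t^2/c\approx-6,\qquad c\,R^H|t|^3\approx-3/4,
\end{equation}
for the heat capacity and the NTG curvature. They asked whether these amplitudes are universal, and proposed the charged qBTZ black hole as a test.

Cui and Fan \cite{CF} have since solved the neutral coexistence curve and derived its thermodynamic exponents analytically. They also showed that the critical point disappears at small fixed angular momentum (see also \cite{Nazario}). Neither charge nor thermodynamic curvature enters their analysis. Meanwhile, the charged \cite{CEH,Feng} and charged rotating \cite{BHK,CS} solutions have been constructed and their first law established.

Here we answer the question of Ref.~\cite{MPR} with three results.

(i) We find \emph{all} critical points of the static electrically charged black hole, with no expansion in charge or backreaction. In the units of Sec.~\ref{sec:basics}, there is exactly one at fixed charge if $1/12<|Q|<1/4$, and none for any other $Q\neq0$. At fixed potential there are up to three. Only the neutral point has the exponents in (\ref{fits}).

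(ii) We determine the fate of the neutral point under small charge and rotation in all four ensembles. It is controlled by a single quadratic form in the charges. In the two mixed ensembles this form is indefinite, and the anomalous exponents persist on a curve of charged rotating black holes.

(iii) We prove that the curvature exponent is 3 and obtain the exact amplitudes, which correct (\ref{fits}). We then show that the amplitudes change along the first of these curves, while one combination of them is universal.

Section~\ref{sec:basics} collects the properties of the solution that we need. In Sec.~\ref{sec:thermo} we construct the Landau function and classify the static critical points. Section~\ref{sec:geometry} isolates the singular part of the NTG curvature. Exponents, amplitudes and rotation are treated in Sec.~\ref{sec:coex}, and we conclude in Sec.~\ref{sec:concl}. Two appendices contain the longer computations.

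\section{Basics of the charged and rotating quantum BTZ black hole}\label{sec:basics}

We follow the construction of Refs.~\cite{EFW,CEH,CS}. The bulk is the AdS$_4$ C-metric of Einstein--Maxwell theory,
\begin{align}
ds^2=\frac{l^2}{(l+xr)^2}\Big[&-\frac{\cH}{\Sigma}(dt+ax^2d\phi)^2+\frac{\Sigma}{\cH}dr^2\nonumber\\
&+\frac{r^2\Sigma}{G}dx^2+\frac{r^2G}{\Sigma}\Big(d\phi-\frac{a\,dt}{r^2}\Big)^2\Big],
\end{align}
where $\Sigma=1+a^2x^2/r^2$ and
\begin{align}
\cH(r)&=\frac{r^2}{l_3^2}+\kappa-\frac{\mu l}{r}+\frac{a^2+q^2l^2}{r^2},\\
G(x)&=1-\kappa x^2-\mu x^3+\Big(\frac{a^2}{l_3^2}-q^2\Big)x^4 .
\end{align}
The parameters $a$ and $q$ describe rotation and electric charge. We allow $\kappa=0,\pm1$ and, as in \cite{CEH}, either sign of $\mu$. Two copies of the region $0\le x\le x_1$, with $x_1$ the first positive zero of $G$, are glued along a brane at $x=0$. The induced metric is the qBTZ black hole, with outer horizon at $r=r_+$.

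Let $L_4=(l^{-2}+l_3^{-2})^{-1/2}$ be the bulk radius, and define
\begin{gather}
\nu=\frac{l}{l_3},\quad n=\nu^2,\quad \lambda=\frac{1}{\sqrt{1+n}},\quad z=\frac{l_3}{r_+x_1},\nonumber\\
y=\nu z,\quad k=\kappa x_1^2,\quad w=q^2x_1^4,\quad \bar a=\frac{ax_1^2}{l_3}.
\end{gather}
As in \cite{MPR}, we fix $c=L_4^2/G_4$ and $G_3=G_4/2L_4$. The pressure
\begin{equation}
P=\frac{1-\lambda}{4\pi G_3L_4^2}
\end{equation}
is then an affine function of $\lambda$, and we use $\lambda$ in its place. We also fix the gauge coupling $g_\star$, and write $l_\star^2=16\pi G_4/g_\star^2$. We measure $M,S,J,Q$ in units of
\begin{equation}
c/L_4,\quad 2\pi c,\quad c,\quad \sqrt{16\pi c}/g_\star,
\end{equation}
and $T,\Omega,\Phi$ in units of $1/(2\pi L_4)$, $1/L_4$, $1/l_\star$.

With $D=-x_1G'(x_1)=3-k-\bar a^2+w$, the known thermodynamic quantities \cite{EFW,CEH,BHK,CS} read
\begin{gather}
M=\frac{4\bar a^2-k(1+\bar a^2)}{\lambda D^2},\qquad
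S=\frac{1+\bar a^2z^2}{\lambda^2Dy(1+y)},\nonumber\\
J=\frac{2\bar a(1-k+\bar a^2)}{\lambda^2\nu D^2},\qquad
Q^2=\frac{w}{\lambda^2D^2},\nonumber\\
\Omega=\frac{\lambda\nu\bar a(1+z^2)}{1+\bar a^2z^2}.\label{charges}
\end{gather}
They obey $dM=TdS+\Omega\,dJ+\Phi\,dQ$ at fixed $\lambda$. Eliminating $\mu$ between $G(x_1)=0$ and $\cH(r_+)=0$ gives
\begin{align}
Dy^2(1+y)={}&n+3y^2+2y^3+wy^2(1+y)^2\nonumber\\
&+\bar a^2z^2(y^2-n-2ny).\label{horizon}
\end{align}
These formulas are our only input.

\section{Thermodynamics of the charged quantum BTZ black hole}\label{sec:thermo}

Let $H(S,\lambda)$ be the enthalpy of the chosen ensemble. It equals $M$ at fixed $(Q,J)$, and we subtract $\Phi Q$ or $\Omega J$ when the corresponding potential is fixed instead. Subscripts denote partial derivatives, so $T=H_S$. A critical point is a state where $S$ is a regular coordinate on the isobar and
\begin{equation}
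T_S=T_{SS}=0.
\end{equation}
If $T_{SSS}\neq0$, each nearby isobar has an inflection point $S_i(\lambda)$, with slope
\begin{equation}
m(\lambda)=T_S(S_i(\lambda),\lambda).
\end{equation}
The isobar has a Maxwell loop near $S_i$ exactly when $m/T_{SSS}<0$. We call the critical point \emph{ordinary} if $m$ has a simple zero, that is, if $T_{S\lambda}\neq0$. We call it \emph{isolated} if $m$ has a double zero with loops on both sides. Section~\ref{sec:coex} shows that the first type is mean-field and that the second has the exponents in (\ref{fits}).

For the rest of this section we set $a=0$ and use
\begin{equation}
s=\lambda^2S,\qquad \sigma=\lambda^2Q^2,\qquad \theta=T/\lambda .
\end{equation}
Black holes correspond to $y,s,n,\theta>0$.\footnote{In the static case $G(-yx_1)=1+n$, and these inequalities say that $G'<0$ at $-yx_1$ and at $x_1$. The cubic $G'$ then has only one zero in between besides $x=0$. Hence $x_1$ is indeed the first zero of $G$, and $r_+$ is the outermost horizon.} Introduce
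\begin{align}
W(y)&=y^4+2y^3+n(1+2y),\\
h(s,y)&=s^2W-sy^2+2\sigma y .
\end{align}
Since $1/D=sy(1+y)$, the horizon condition (\ref{horizon}) becomes
\begin{equation}\label{constraint}
\tfrac12h_y=s^2(n+3y^2+2y^3)-sy+\sigma=0,
\end{equation}
while $\lambda M=D^{-1}-3D^{-2}-\sigma=h-\frac12(1+2y)h_y$. Thus $\lambda M$ is the stationary value of $h$ with respect to $y$. It follows that $\theta=2sW-y^2$ and $\Phi=4\lambda Qy$.

Because $h$ is quadratic in $s$, we can extremize $h-\theta s$ over $s$ exactly. This sets $s=s(y)\equiv(\theta+y^2)/2W$ and leaves the Landau functions
\begin{align}
\cG(y)&=-\frac{(\theta+y^2)^2}{4W}+2\sigma y&&\text{at fixed }Q,\label{GQ}\\
\cG(y)&=-\frac{(\theta+y^2)^2}{4W}-\frac{\Phi^2}{8y}&&\text{at fixed }\Phi.\label{GPhi}
\end{align}
In the second case the Legendre transform replaces $2\sigma y$ by $-\Phi^2/8y$ in $h$ as well. The stationary points of $\cG$ are the black holes, and its value there is $\lambda$ times the Gibbs free energy.

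The two ensembles are dual to each other. Under
\begin{equation}\label{dual}
(y,\theta,n)\to(1/y,1/\theta,1/n),
\end{equation}
the function (\ref{GPhi}) becomes $n/\theta^2$ times the function (\ref{GQ}), with
\begin{equation}\label{dualsigma}
\sigma=-\frac{\Phi^2\theta^2}{16n}
\end{equation}
in terms of the new variables. It therefore suffices to study (\ref{GQ}) for both signs of $\sigma$.

The entropy is a regular coordinate on an isobar when $h_{yy}\neq0$, and then $d\theta/ds=2W-h_{sy}^2/h_{yy}$. Criticality thus requires $h_{sy}=-2Ws'(y)\neq0$. Differentiating $\cG'=0$ along the isobar and using $\partial_\theta\cG'=-s'$, we see that the critical points are the solutions of
\begin{equation}\label{crit}
\cG'=\cG''=\cG'''=0,\qquad s'\neq0,
\end{equation}
and that $d^3\theta/ds^3=\cG''''/s'^4$ there. Conversely, (\ref{crit}) implies $h_{yy}=h_{sy}^2/2W\neq0$.

To solve (\ref{crit}), put $v=1/s$, $\bar W=W/y^3$ and $\chi=-ys'/s$. The definition of $\chi$ is equivalent to $W'=yv+y^2\chi\bar W$, and
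\begin{align}
\cG'&=s^2(W'-2yv)+2\sigma,\nonumber\\
\cG''&=2s^2\big[6y(1+y)-v-y\chi^2\bar W\big],\label{Gders}\\
\cG'''&=6s^2\big[2(1+2y)-\chi(W''-v)/y+\chi^2W'/y^2\big].\nonumber
\end{align}
The first condition fixes $\sigma$ and the second fixes $v$. We insert the resulting $v$ and $W'$ into the third condition and into the identity $(1+2y)W'-2W=6y^2(1+y)^2$. With $\varpi=\chi(1-\chi)$, this gives
\begin{align}
\chi^4\bar W&=2(1+2y)-6\varpi(1+y),\label{W1}\\
[2y-(1+2y)\varpi]\,\bar W&=6y(1+y).\label{W2}
\end{align}
Moreover,
\begin{equation}\label{thetav}
\theta v=2W-y^2v=y^2\bar W\chi\,\xi,\quad \xi\equiv(2-\chi)y+1-\chi .
\end{equation}
Positivity of $y$, $v$ and $\theta$ forces $0<\chi<2$ and $\xi>0$. Setting $\chi=1+u$ and eliminating $\bar W$ between (\ref{W1}) and (\ref{W2}), we are left with a quadratic equation for $\xi$,
\begin{align}
\cC(u,\xi)\equiv{}&(1-u-3u^2-3u^3)\,\xi^2\nonumber\\
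&-(1+u^2)\,\xi+2u^2(1+u)=0,\label{curve}
\end{align}
with $|u|<1$. All critical data are rational on this curve:
\begin{gather}
y=\frac{u+\xi}{1-u},\quad s=\frac{d_1}{6y(1+y)d_2},\quad \theta=\frac{(1-u^2)\xi y^2}{d_2},\nonumber\\
n=\frac{(1-u)y^3d_3}{d_1},\quad
\sigma=\frac{u(1-\xi)(1-u)^2d_1}{12(1+\xi)d_2^2},\label{data}
\end{gather}
where
\begin{gather}
d_1=u(3+2u+u^2)+2(1+u+u^2)\xi,\nonumber\\
d_2=2u+(1+u^2)\xi,\qquad d_3=(2+u)\xi-u^2 .
\end{gather}

We now select the physical solutions. For $y>0$, Eqs.~(\ref{W1}) and (\ref{W2}) together with $\varpi\le1/4$ imply $d_1>0$. The remaining conditions are $\xi>\max(0,-u)$ and $d_2,d_3>0$. The roots are located by the values
\begin{gather}
\cC(u,0)=2u^2(1+u),\qquad \cC(u,1)=-u(1+u)^2,\nonumber\\
\cC(u,-u)=u(1-u^2)(1+3u+3u^2),\\
\cC\Big(u,\frac{-2u}{1+u^2}\Big)=\frac{2u(1+u)^3(u-1)(u^2-u-1)}{(1+u^2)^2},\nonumber
\end{gather}
and by the fact that the coefficient of $\xi^2$ is positive exactly for $u<u_\infty=(10^{1/3}-1)/3$. There are two branches.

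The first, $\xi_-(u)$, is the unique root in $(0,1)$ for $0<u<1$. Clearly $d_2>0$. Also $d_3>0$, because $\xi\le u^2/2$ inserted in the quadratic term of (\ref{curve}) would give $\xi>u^2$. This branch has $\sigma>0$ and describes the fixed-$Q$ ensemble.

The second, $\xi_+(u)$, is the larger root for $-1<u<u_\infty$. It lies in $(-u,1)$ for $u<0$ and above 1 for $u>0$, so $d_3>0$. The last value listed above shows that $d_2>0$ exactly for $u>u_0=(1-\sqrt5)/2$. On this branch $\sigma\le0$, with equality only at $u=0$, which is the neutral point $y=n=\theta=1$. Through (\ref{dual}) it describes the fixed-$\Phi$ ensemble,\footnote{The physical $s$ is then proportional to $y^2s(y)$, whose derivative is nonzero because $\chi\neq2$.} with
\begin{equation}\label{Phicrit}
\Phi^2=\frac{4u(\xi-1)(1-u)\,d_3}{3(1+u)^2(1+\xi)\,\xi^2y},\qquad u_0<u<u_\infty .
\end{equation}

In Appendix~\ref{app:nondeg} we prove that $T_{SSS}>0$ on the first branch and $T_{SSS}<0$ on the second. We also prove that $T_{S\lambda}$ vanishes at only two points. One is the neutral point. The other lies on the second branch, at $u_*\simeq0.227$ and $|\Phi|=\Phi_*\simeq0.145$, and has no Maxwell loop on either side.

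This lets us count the critical points. At an ordinary one the Jacobian $\partial(T_S,T_{SS})/\partial(S,\lambda)=-T_{S\lambda}T_{SSS}$ is nonzero, so the nearby critical points are labeled uniquely by $Q^2$ or $\Phi^2$. These quantities are therefore strictly monotonic in $u$ on every arc of ordinary points.

On the first branch $Q^2=\sigma(1+n)$. As $u\to0$ we have $\xi\simeq2u^2$, $n\to0$ and $Q^2\to1/16$. As $u\to1$ we have $\xi\to2/3$, $n\to\infty$ and $Q^2\to1/144$. We conclude that \emph{at fixed $Q\neq0$ a critical point exists if and only if}
\begin{equation}\label{window}
\frac1{12}<|Q|<\frac14,
\end{equation}
\emph{and it is then unique and ordinary.} The lower end is the tensionless limit, where we recover the critical charge $ql=L_4/6$ of the Reissner--Nordstr\"om--AdS$_4$ black hole \cite{CEJM}.

On the second branch $\Phi^2$ decreases from
\begin{equation}
\Phi_0^2=\frac{25(3-\sqrt5)}{6}
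\end{equation}
at $(u,\xi)=(u_0,2/\sqrt5)$ to zero at $u=0$. It then grows to $\Phi_*^2$ and returns to zero as $u\to u_\infty$. Hence \emph{at fixed $\Phi$ there are three ordinary critical points for $0<|\Phi|<\Phi_*$, one for $\Phi_*\le|\Phi|<\Phi_0$, and none for $|\Phi|\ge\Phi_0$.} Two of the three annihilate at $\Phi_*$. In both ensembles the neutral point is the only isolated critical point.

\section{Thermodynamic geometry}\label{sec:geometry}

The NTG metric generated by the enthalpy is, in the convention of \cite{MPR},
\begin{equation}
dl^2=E_1\,dS^2+E_2\,d\lambda^2,\quad E_1=\frac{T_S}{T},\quad E_2=-\frac{H_{\lambda\lambda}}{T}.
\end{equation}
Using $\lambda$ instead of $P$ leaves it unchanged. The conjugate potential $F(T,V)$ generates the opposite metric, so $R^F=-R^H$. The scalar curvature of a diagonal metric is
\begin{align}
R^H={}&\frac{(\partial_\lambda E_1)^2+\partial_SE_1\partial_SE_2}{2E_1^2E_2}
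-\frac{\partial_\lambda^2E_1+\partial_S^2E_2}{E_1E_2}\nonumber\\
&+\frac{(\partial_SE_2)^2+\partial_\lambda E_1\partial_\lambda E_2}{2E_1E_2^2}.
\end{align}
Near a point where $T_S=0$ and $H_{\lambda\lambda}\neq0$, only the first term has a double pole. Therefore
\begin{equation}\label{Rsing}
R^H=\frac{T}{2T_S^2}\Big(\Gamma\,T_{SS}-\frac{T_{S\lambda}^2}{H_{\lambda\lambda}}\Big)+O(T_S^{-1}),
\end{equation}
where
\begin{equation}
\Gamma\equiv\partial_S\ln|H_{\lambda\lambda}|=\partial_S\ln\big|(\partial V/\partial P)_S\big|
\end{equation}
is a regular response coefficient. The heat capacities are
\begin{equation}
C_P=\frac{T}{T_S},\qquad C_V=\frac{T}{T_S-T_\lambda^2/H_{\lambda\lambda}} .
\end{equation}

For the static black hole at fixed $Q$, the mass is the stationary value of
\begin{equation}\label{Mlambda}
h/\lambda=\lambda\big[S^2(1+2y)-Sy^2+2Q^2y\big]+\lambda^3S^2f(y),
\end{equation}
with $f=(y-1)(1+y)^3$. Differentiating twice, and including the shift of the stationary point, we obtain
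\begin{equation}\label{Mll}
M_{\lambda\lambda}=\lambda S^2(1+y)^3\Big[6(y-1)-\frac{8(1+y)(2y-1)^2}{6y(1+y)-v}\Big].
\end{equation}
At the neutral critical point $y=1$, $v=6$, $S_c=1/3$ and $T_c=\lambda_c=1/\sqrt2$. Equations (\ref{constraint}) and (\ref{Mll}) give there
\begin{equation}\label{neutraldata}
y_S=-3,\quad y_{SS}=9,\quad M_{\lambda\lambda}=-\frac{64\lambda_c}{27},\quad \Gamma=\frac34 .
\end{equation}

\section{Coexistence curves and critical exponents}\label{sec:coex}

As in \cite{MPR,CF}, we define coexistence by the equal area law in the $T$--$S$ plane.\footnote{This is a local statement about two branches with equal free energy. We do not compare them with thermal AdS or with other branches. The two phases have $C_P>0$ near the critical points (\ref{window}), and $C_P<0$ near the neutral point.} Let $\delta=S-S_i(\lambda)$. Near a critical point with $T_{SSS}\neq0$,
\begin{equation}
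T=T(S_i,\lambda)+m\,\delta+\tfrac16T_{SSS}\,\delta^3+O(\delta^4).
\end{equation}
Rescale $\delta$ by $\delta_0=(-6m/T_{SSS})^{1/2}$. As $\delta_0\to0$, the Maxwell conditions become those of an odd cubic, whose solution $\delta/\delta_0=\pm1$ is nondegenerate. By the implicit function theorem the coexisting states lie at $\delta=\pm\delta_0+O(\delta_0^2)$. Up to relative errors $O(\delta_0)$, the entropy jump and the derivatives in the two phases are
\begin{equation}\label{coex}
\Delta S=2\delta_0,\qquad T_S=-2m,\qquad \frac{T_{SS}}{T_S}=\pm\frac{6}{\Delta S}.
\end{equation}
Upper signs always refer to the phase of larger entropy. Writing $p=\lambda-\lambda_c$, we have $t\simeq T_\lambda p/T$ on the coexistence curve. We use the notation of \cite{MPR} for the exponents,
\begin{equation}
C_P\sim|p|^{-\alpha},\quad \Delta S\sim|p|^{\beta},\quad R^H\sim|p|^{-\gamma},
\end{equation}
where $p$ can be replaced by $t$ if $T_\lambda\neq0$.

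At an ordinary point $m\simeq T_{S\lambda}p$, so $(\alpha,\beta)=(1,1/2)$. If $T_\lambda H_{\lambda\lambda}\neq0$, the second term of (\ref{Rsing}) dominates and $R^H\simeq-T/(8H_{\lambda\lambda}p^2)$. We recover the Van der Waals result \cite{WLM,MRW,Hu}
\begin{equation}\label{vdw}
\gamma=2,\qquad R^FC_V\,t^2\to-\frac18 .
\end{equation}
Appendix~\ref{app:nondeg} shows that $T_\lambda H_{\lambda\lambda}\neq0$ throughout the window (\ref{window}). Thus (\ref{vdw}) holds at every static critical point with fixed $Q\neq0$.

At an isolated point $m\sim p^2$, while $T_{S\lambda}=O(p)$ in both phases. If $H_{\lambda\lambda}$ and $\Gamma$ are nonzero, the first term of (\ref{Rsing}) dominates instead, and (\ref{coex}) gives
\begin{equation}\label{universal}
(\alpha,\beta,\gamma)=(2,1,3),\qquad \frac{R^H\,\Delta S}{\Gamma\,C_P}\to\pm3 .
\end{equation}
This ratio does not depend on the equation of state. It shows, in particular, that the curvature diverges with opposite signs in the two phases.

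We now apply these formulas near the neutral point, with both charge and rotation switched on. By (\ref{charges}) and (\ref{horizon}), the quantities $M,S,Q^2,J^2$ are analytic in $(y,w,\bar a^2,\lambda)$. At the neutral critical point the Jacobian $\partial(S,Q^2,J^2)/\partial(y,w,\bar a^2)$ is triangular with nonzero diagonal. Hence $M$ is analytic in $(S,\lambda,Q^2,J^2)$ there. Its first derivatives with respect to $Q^2$ and $J^2$ are $\Phi/2Q$ and $\Omega/2J$. Using $1-k=(n+y^2)/[y^2(1+y)]$ at zero charges, we find
\begin{equation}\label{Mexp}
M=M_0+2\lambda y\,Q^2+\frac{J^2}{4\lambda S^2(1+y)}+\dots,
\end{equation}
where $M_0$ and $y$ are the neutral functions of $(S,\lambda)$, and the dots are quartic in the charges. Both coefficients are nonzero, so the Legendre transforms are analytic in $\Phi^2$ and $\Omega^2$. At this order they replace the two corrections by
\begin{equation}\label{Hexp}
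-\frac{\Phi^2}{8\lambda y}\qquad\text{and}\qquad-\lambda S^2(1+y)\,\Omega^2,
\end{equation}
respectively.

The neutral equation of state is
\begin{equation}\label{neutral}
T_0=\frac{\lambda\nu zC}{A},\qquad S=\frac{z}{\lambda^2\nu A},
\end{equation}
with $A=1+3z^2+2\nu z^3$ and $C=2+3\nu z+\nu z^3$. Put $z=e^\zeta$ and $\nu=e^\eps$. The duality (\ref{dual}) makes $\ln(zC/A)$ odd in $(\zeta,\eps)$, and up to terms of fifth order
\begin{equation}\label{lnT}
\ln T_0=\ln(\lambda\nu)+\frac\eps3+\frac{\zeta^3}{3}-\frac{\zeta\eps^2}{9}-\frac{2\eps^3}{81}.
\end{equation}
Since $S_\zeta=-1/3$ at the critical point, we read off $T_{SSS}=-54T_c$, $m\simeq T_c\eps^2/3$ and $t\simeq5\eps/6$.

Each correction in (\ref{Mexp}) or (\ref{Hexp}) shifts $m$ by its second derivative with respect to $S$. From (\ref{neutraldata}), the functions $y$, $1/y$, $S^2(1+y)$ and $1/[S^2(1+y)]$ have second derivatives $9$, $9$, $1$ and $162$. If $\eps$ and the charges are of order $\rho$, then
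\begin{equation}\label{unfold}
m=\frac{T_c}{3}\,(\eps^2+\Upsilon)+O(\rho^3),
\end{equation}
with the quadratic form $\Upsilon$ given in Table~\ref{tab}.

\begin{table}[t]
\begin{tabular}{c|c|c}
\hline\hline
Fixed & $\Upsilon$ & Neutral critical point\\ \hline
$Q,J$ & $54Q^2+243J^2$ & removed\\
$\Phi,\Omega$ & $-\frac{27}{4}\Phi^2-3\Omega^2$ & split in two\\
$Q,\Omega$ & $54Q^2-3\Omega^2$ & survives on a curve\\
$\Phi,J$ & $243J^2-\frac{27}{4}\Phi^2$ & survives on a curve\\
\hline\hline
\end{tabular}
\caption{Effect of small charge and rotation on the neutral critical point in the four ensembles.}\label{tab}
\end{table}

As a function of $\eps$, the slope $m$ keeps a nondegenerate minimum. The minimum value is analytic in the squared charges and equals $T_c\Upsilon/3$ up to quartic terms. If it is positive, the Maxwell loop never closes and there is no critical point nearby. If it is negative, there are two ordinary critical points, at $\eps\simeq\pm\sqrt{-\Upsilon}$, with no loop between them. If it is zero, there is an isolated critical point. By the implicit function theorem, this last case occurs at nonzero charges precisely on two analytic curves,
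\begin{align}
\Omega^2&=18\,Q^2+O(Q^4)&&\text{at fixed }(Q,\Omega),\label{line1}\\
\Phi^2&=36\,J^2+O(J^4)&&\text{at fixed }(\Phi,J).\label{line2}
\end{align}
By continuity $T_\lambda$, $H_{\lambda\lambda}$ and $\Gamma$ remain nonzero. Thus \emph{for small charges, every point of the curves (\ref{line1}) and (\ref{line2}) gives a critical point obeying (\ref{universal}).}

The entry $243J^2$ agrees with the imaginary shift of the critical point found by Cui and Fan, $(\nu_c-1)^2=-1944\,G_3^2J^2/l_3^2$ in their units \cite{CF}.\footnote{Reference \cite{CF} also concludes that there is no transition at small $J$. That argument restricts the rotating solutions to $\nu z^3\le1$, which excludes $\kappa=+1$. We keep all values of $\kappa$, as in the static case. The family (\ref{charges}) is analytic across $k=0$ at fixed $\bar a$.}

Equations (\ref{Rsing}), (\ref{coex}) and (\ref{unfold}) also give the amplitudes, together with their rounding by the charges. Measure $t$ from the neutral $T_c$ and let $t_e^2=t^2+25\Upsilon/36$. Restoring the unit $2\pi c$ of entropy, we find
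\begin{gather}
\frac{\Delta S}{S_c}\simeq\frac{4\sqrt3}{5}\,t_e,\qquad
\frac{C_P}{c}\simeq-\frac{25\pi}{12\,t_e^2},\nonumber\\
cR^H\simeq\mp\frac{375\sqrt3}{256\pi\,t_e^3}.\label{amplitudes}
\end{gather}
The relative errors are $O(\rho)$ as $\rho\to0$ at fixed $t_e/\rho>0$. For the neutral black hole $t_e=|t|$ and $C_V\to64\pi c/75$, so that $R^FC_V|t|^3\to\pm5\sqrt3/4$.

The exact magnitudes $6.545$, $0.808$ and $2.165$ replace the estimates $6$, $3/4$ and $2$ of Ref.~\cite{MPR}. The differences are consistent with the slightly noninteger slopes fitted there. For example, the fit $6.02\,|t|^{-2.0135}$ coincides with $25\pi/(12t^2)$ at $|t|\approx0.002$. The negative sign of $R^H$ in (\ref{fits}) applies only to the phase of larger entropy.

Finally, we test universality among black holes that share the anomalous exponents. Along the curve (\ref{line1}), with $t$ measured from the critical temperature at the given $Q$, Appendix~\ref{app:amp} gives
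\begin{align}
\frac{C_P}{c}\,t^2&\to-\frac{25\pi}{12}\Big[1+\frac{864}{5}Q^2+O(Q^4)\Big],\nonumber\\
cR^H|t|^3&\to\mp\frac{375\sqrt3}{256\pi}\Big[1+\frac{2031}{5}Q^2+O(Q^4)\Big],\label{running}\\
R^FC_V|t|^3&\to\pm\frac{5\sqrt3}{4}\Big[1+\frac{1452}{5}Q^2+O(Q^4)\Big].\nonumber
\end{align}
None of the three amplitudes is universal, although the ratio (\ref{universal}) stays fixed.

\section{Conclusions}\label{sec:concl}

We have shown that the thermodynamics of the static charged qBTZ black hole follows from a rational Landau function. Its critical points in both ensembles lie on the single algebraic curve (\ref{curve}). Every charged critical point that ends a coexistence curve is of mean-field type, and at fixed charge the curvature has the Van der Waals amplitude $-1/8$. Since this holds at arbitrary backreaction, semiclassical effects alone do not produce anomalous exponents.

Those exponents reflect the extra condition $T_{S\lambda}=0$. As in Lovelock gravity \cite{Lovelock2}, the neutral point is a merger of two ordinary critical points. Fixing a potential separates them and fixing a charge removes them. In the mixed ensembles the two effects can cancel, which produces the families (\ref{line1}) and (\ref{line2}). The amplitudes of Ref.~\cite{MPR} vary along the first family. What is universal at an isolated point is the ratio $R^H\Delta S/(\Gamma C_P)=\pm3$.

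Our classification is global for static electric solutions, whereas rotation was treated only near the neutral point. It remains to find where the two new curves end, and to include magnetic charge and de Sitter branes.

\appendix

\section{Nondegeneracy of the static critical points}\label{app:nondeg}

We begin with $T_{SSS}$, which has the sign of $\cG''''$. This sign is preserved by the duality. At a critical point $y=Y$ of (\ref{GQ}), the polynomial $4W[\cG(y)-\cG(Y)]$ has a fourfold zero:
\begin{equation}\label{quintic}
(8\sigma y+b)W-(\theta+y^2)^2=(8\sigma y+e)(y-Y)^4
\end{equation}
for some constants $b$ and $e$. The coefficients of $y^4$ and $y^3$ give
\begin{equation}
\frac{W\cG''''}{6}=8\sigma Y+e=\frac{8\sigma N-1}{1+2Y},
\end{equation}
where $N=2+5Y+5Y^2$. This is negative for $\sigma\le0$. If it vanished for some $\sigma>0$, the remaining coefficients of (\ref{quintic}) would give
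\begin{gather}
n(1+10Y^2)=5Y^4,\qquad N\theta=n+5Y^3,\nonumber\\
N\theta^2=5Y^2n+Y^5 .
\end{gather}
Eliminating $n$ and $\theta$ leaves
\begin{align}
&50Y^4(10Y^2-15Y+21)\nonumber\\
&\qquad+200Y^3+120Y^2+30Y+2=0,
\end{align}
which has no positive root. The sign is therefore constant on the branch $\xi_-$. It is positive, because $8\sigma N\to5/3$ as $u\to1$.

Next we consider $T_{S\lambda}$. At a critical point $\theta$ is stationary to second order along the isobar. Second derivatives along it can thus be computed with the function $s(y)$ at fixed $\theta$. For any function $f(y)$,
\begin{gather}
\frac{d^2(s^2f)}{ds^2}=\frac{\cN[s,f]}{s'^3},\\
\cN[s,f]=2s'^3f+4ss'^2f'+s^2s'f''-s^2s''f'.\nonumber
\end{gather}
Differentiating $2Ws=\theta+y^2$ twice and using (\ref{Gders}), we have
\begin{equation}\label{sders}
\frac{s'}{s}=-\frac{\chi}{y},\qquad \frac{s''}{s}=\frac{(2\chi-1)v}{W}=\frac{(1+2u)\,d_2}{(1-u)\,y^3}.
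\end{equation}

At fixed $Q$, Eq.~(\ref{Mlambda}) implies
\begin{equation}\label{Euler}
\lambda M_\lambda=M+2\lambda^3S^2f,\qquad f=(y-1)(1+y)^3 .
\end{equation}
Since $M_{SS}=0$, the derivative $T_{S\lambda}$ is a nonzero multiple of $\cN[s,f]=2s^3(1+y)\cK/y^3$, where
\begin{align}
\cK={}&(1+y)(2y-1)\Big[4\chi^2y-\frac{(1+2u)d_2}{1-u}\Big]\nonumber\\
&-\chi^3(y-1)(1+y)^2-6\chi y^3 .
\end{align}
Substituting $\chi=1+u$ and $y=(u+\xi)/(1-u)$ and expanding, one finds the identity
\begin{equation}
u\cK+\frac{y-1}{1-u}\,\cC=y(1-\xi)\big[(1-u)(1-\xi)+2u^2\xi\big].
\end{equation}
On the branch $\xi_-$ we have $\cC=0$ and $0<u,\xi<1$. Hence $\cK>0$, and all these critical points are ordinary.

On the same branch $\chi>1$, so $2y-(1+2y)\varpi\ge\frac32\chi^2y$. Equation (\ref{W2}) then gives $\chi^2\bar W\le4(1+y)$. The denominator in (\ref{Mll}) equals $y\chi^2\bar W$, so the square bracket there is at most $-2(y^2-y+1)/y$, and $M_{\lambda\lambda}<0$. Similarly, (\ref{Euler}) and (\ref{thetav}) give
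\begin{align}
\chi v\,T_\lambda&=y^2\xi\chi^2\bar W-4(1+y)^2(y\xi+1-\xi)\nonumber\\
&\le4(1+y)\big[y^2\xi-(1+y)(y\xi+1-\xi)\big]<0 .
\end{align}
This proves the conditions used in (\ref{vdw}).

At fixed $\Phi$, the pressure enters $h$ only through $s$ and $n$, and $h_n=s^2(1+2y)$. Thus $T_{S\lambda}$ is a nonzero multiple of $d^2[s^2(1+2y)]/ds^2$. In the dual variables, $s$ becomes a multiple of $\hat s=y^2s(y)$, and $1+2y$ becomes $\hat f=1+2/y$. From (\ref{sders}),
\begin{equation}\label{shat}
\frac{\hat s'}{\hat s}=\frac{1-u}{y},\qquad \frac{\hat s''}{\hat s}=-\frac{(1+2u)(1+u)\xi}{y^3},
\end{equation}
and therefore
\begin{align}
\frac{y^5\cN[\hat s,\hat f]}{2\hat s^3}&=(1-u)\xi^2-(1+u+2u^2)\xi+u^2(1+u)\nonumber\\
&=\cC+u(1+u)(3u\xi^2-\xi-u).
\end{align}
On the curve this vanishes at $u=0$, the neutral point. It cannot vanish for $u<0$, because $u+\xi>0$. For $u>0$ it vanishes when $u=\xi/(3\xi^2-1)$ with $\xi>1$. Then $\cC=0$ becomes
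\begin{align}
27\xi^7&-36\xi^6-36\xi^5+27\xi^4\nonumber\\
&+18\xi^3-7\xi^2-3\xi+1=0 .
\end{align}
In powers of $\xi-1$ the coefficients are $27$, $153$, $315$, $252$, $-9$, $-124$, $-62$, $-9$. By Descartes' rule there is exactly one root above 1. It is $\xi_*\simeq1.670$, and it defines $u_*$ and, through (\ref{Phicrit}), $\Phi_*$.

It remains to show that this point has no Maxwell loop. In the dual variables $\partial H/\partial\Phi^2=-y/8\lambda$. Hence $\partial m/\partial\Phi^2$ has the sign of $-d^2y/d\hat s^2=\hat s''/\hat s'^3$, which is negative by (\ref{shat}). Locally, the critical curve $m=0$ is thus a graph of $\Phi^2$ over $\lambda$, with $m<0$ above it. The monotonicity argument of Sec.~\ref{sec:thermo}, which uses only the location of the zeros of $T_{S\lambda}$ and $T_{SSS}\neq0$, shows that $\Phi_*^2$ is a strict local maximum of this graph. At $\Phi=\Phi_*$ we therefore have $m<0$ on both sides of the critical pressure. As $T_{SSS}<0$, there is no loop.

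\section{Amplitudes along the curve of isolated points}\label{app:amp}

On the curve (\ref{line1}), Eqs.~(\ref{Mexp}) and (\ref{Hexp}) give
\begin{equation}
H=M_0+Q^2H_1,\quad H_1=2\lambda y-18\lambda S^2(1+y).
\end{equation}
Here and below we drop terms of order $Q^4$. We use $(\zeta,\eps)$ as coordinates on the $(S,\lambda)$ plane, defined by the neutral relation (\ref{neutral}). With $B=4\nu z^3+3z^2-1$ we have $y_S=-\lambda^2\nu^2A^2/B$. Then $\ln T=\ln T_0+Q^2g$, where $g=\partial_SH_1/T_0=g_1+g_2+g_3$ and
\begin{gather}
g_1=-\frac{A^3}{zBC\cosh\eps},\qquad g_2=\frac{36zA\cosh\eps}{BC},\nonumber\\
g_3=-\frac{72(1+\nu z)\cosh\eps}{\nu C}.
\end{gather}
Through cubic order,
\begin{align}
\ln\frac A6={}&2\zeta+\frac\eps3+\frac{\zeta^2}2+\frac{\zeta\eps}3+\frac{\eps^2}9-\frac{\zeta^3}6+\frac{\zeta\eps^2}{18}+\frac{\eps^3}{81},\nonumber\\
\ln\frac B6={}&3\zeta+\frac{2\eps}3-\frac{\zeta^2}2+\frac{\eps^2}9+\frac{2\zeta^3}3+\frac{\zeta^2\eps}{3}-\frac{\eps^3}{81},\nonumber
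\end{align}
and $C(\zeta,\eps)=e^{3\zeta+\eps}A(-\zeta,-\eps)$. Omitting the pure $\eps^2$ and $\eps^3$ terms, which will not contribute, we get
\begin{align}
g_1={}&-6-6\zeta+2\eps-12\zeta^2-2\zeta\eps\nonumber\\
&-2\zeta^3+2\zeta^2\eps+2\zeta\eps^2,\nonumber\\
g_2={}&6-6\zeta-6\eps+6\zeta^2+6\zeta\eps\nonumber\\
&-10\zeta^3-8\zeta^2\eps-\tfrac{14}3\zeta\eps^2,\\
g_3={}&-24+12\zeta+28\eps+6\zeta^2-12\zeta\eps\nonumber\\
&-8\zeta^2\eps+\tfrac{32}3\zeta\eps^2 .\nonumber
\end{align}
Their sum is $g=-24+24\eps-8\zeta\eps-12\zeta^3-14\zeta^2\eps+8\zeta\eps^2$. It follows that
\begin{equation}
\partial_\zeta\ln T\simeq\zeta^2-\frac{\eps^2}9-Q^2(8\eps+36\zeta^2+28\zeta\eps-8\eps^2),
\end{equation}
where the neutral part has no cubic terms, by (\ref{lnT}).

The isolated point is the saddle of this function, located at $\zeta_c=0$ and $\eps_c=-36Q^2$. Since $\ln(3S)=-\zeta-\eps/3-\zeta\eps/3+O(\zeta^2,\eps^2)$, we still have $S_\zeta=-1/3$ there. The mixed term $\zeta\eps$ affects $m$ only at order $Q^4$. With $\delta\eps=\eps-\eps_c$,
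\begin{equation}
\frac mT=\frac{1-72Q^2}{3}\,\delta\eps^2,\quad \frac{T_{SSS}}{T}=-54(1-36Q^2).
\end{equation}
Using $\partial_\eps\ln(\lambda\nu)\simeq(1-\eps)/2$, we also find
\begin{equation}
t=\Big(\frac56-\frac{\eps_c}2+24Q^2\Big)\delta\eps=\frac56\Big(1+\frac{252}5Q^2\Big)\delta\eps .
\end{equation}
By (\ref{coex}), the limits of $C_Pt^2$ and $\Delta S/|t|$ are their neutral values multiplied by $1+\frac{864}5Q^2$ and $1-\frac{342}5Q^2$, respectively.

For the curvature we need $\Gamma$. In the neutral case the denominator in (\ref{Mll}) is $\nu B/z$. Keeping the terms $\zeta$, $\eps$ and $\zeta\eps$, the square bracket equals $-\frac83(1+\frac14\zeta+\frac7{12}\eps+\frac{13}{12}\zeta\eps)$, and
\begin{equation}\label{lnMll}
\ln|\partial_\lambda^2M_0|=\text{const}-\frac\zeta4+\frac{11\eps}{12}+\frac{49\zeta\eps}{48}+\dots
\end{equation}
The shift to $\eps_c$ thus multiplies $\Gamma$ by $1+147Q^2$.

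There is also a direct contribution from $\partial_\lambda^2H_1=(2-18S^2)(\lambda y)_{\lambda\lambda}$, which itself vanishes at $S=1/3$. At this entropy Eq.~(\ref{constraint}) reads
\begin{equation}
3y-1=\lambda^2\big[(3y-1)^2+2(y-1)^3\big].
\end{equation}
Hence $y=(1+\lambda^{-2})/3$ through second order in $\lambda-\lambda_c$, and $\partial_S\partial_\lambda^2H_1=-8/\lambda_c^3$. Dividing by $\partial_\lambda^2M_0=-16/(27\lambda_c^3)$, this adds $27Q^2/2$ to $\Gamma$. Altogether,
\begin{equation}
\Gamma=\tfrac34\,(1+165Q^2).
\end{equation}
By (\ref{universal}), the coefficient of $Q^2$ in the curvature amplitude is $165+\frac{864}5+\frac{342}5=\frac{2031}5$.

Finally, $C_V=-H_{\lambda\lambda}/[T(\partial_\lambda\ln T)^2]$ at the critical point, and $d\eps/d\lambda=-1/[\lambda(1-\lambda^2)]$. The relative changes of $H_{\lambda\lambda}$, $T$ and $(\partial_\lambda\ln T)^2$ are $-33Q^2$, $-54Q^2$ and $(\frac{504}5+36)Q^2$. Thus $C_V$ is multiplied by $1-\frac{579}5Q^2$, which completes the derivation of (\ref{running}).

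\begin{thebibliography}{99}
\bibitem{Kastor} D.~Kastor, S.~Ray and J.~Traschen, ``Enthalpy and the mechanics of AdS black holes,'' arXiv:0904.2765.
\bibitem{KM} D.~Kubiz\v{n}\'ak and R.~B.~Mann, ``$P$--$V$ criticality of charged AdS black holes,'' arXiv:1205.0559.
\bibitem{review} D.~Kubiz\v{n}\'ak, R.~B.~Mann and M.~Teo, ``Black hole chemistry: thermodynamics with Lambda,'' arXiv:1608.06147.
\bibitem{Lovelock1} A.~M.~Frassino, D.~Kubiz\v{n}\'ak, R.~B.~Mann and F.~Simovic, ``Multiple reentrant phase transitions and triple points in Lovelock thermodynamics,'' arXiv:1406.7015.
\bibitem{Lovelock2} B.~P.~Dolan, A.~Kostouki, D.~Kubiz\v{n}\'ak and R.~B.~Mann, ``Isolated critical point from Lovelock gravity,'' arXiv:1407.4783.
\bibitem{anomaly} Y.-P.~Hu \emph{et al.}, ``Quantum anomaly triggers the violation of scaling laws in gravitational system,'' arXiv:2410.23783.
\bibitem{Ruppeiner} G.~Ruppeiner, Rev.\ Mod.\ Phys.\ \textbf{67}, 605 (1995).
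\bibitem{NTG} S.~A.~Hosseini Mansoori and B.~Mirza, ``Geometrothermodynamics as a singular conformal thermodynamic geometry,'' arXiv:1905.01733.
\bibitem{WLM} S.-W.~Wei, Y.-X.~Liu and R.~B.~Mann, Phys.\ Rev.\ Lett.\ \textbf{123}, 071103 (2019).
\bibitem{MRW} S.~A.~Hosseini Mansoori, M.~Rafiee and S.-W.~Wei, ``Universal criticality of thermodynamic curvatures for charged AdS black holes,'' arXiv:2007.03255.
\bibitem{Hu} Y.-P.~Hu \emph{et al.}, ``Divergence behavior of thermodynamic curvature scalar at critical point in the extended phase space of generic black holes,'' arXiv:2010.09363.
\bibitem{EFW} R.~Emparan, A.~M.~Frassino and B.~Way, ``Quantum BTZ black hole,'' JHEP \textbf{11}, 137 (2020).
\bibitem{origin} A.~M.~Frassino, J.~F.~Pedraza, A.~Svesko and M.~R.~Visser, ``Higher-dimensional origin of extended black hole thermodynamics,'' arXiv:2212.14055.
\bibitem{JN} C.~V.~Johnson and R.~Nazario, ``Specific heats for quantum BTZ black holes in extended thermodynamics,'' arXiv:2310.12212.
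\bibitem{reentrant} A.~M.~Frassino, J.~F.~Pedraza, A.~Svesko and M.~R.~Visser, ``Reentrant phase transitions of quantum black holes,'' arXiv:2310.12220.
\bibitem{MPR} S.~A.~Hosseini Mansoori, J.~F.~Pedraza and M.~Rafiee, ``Criticality and thermodynamic geometry of quantum BTZ black holes,'' Phys.\ Rev.\ D \textbf{111}, 024012 (2025), arXiv:2403.13063.
\bibitem{CF} H.-M.~Cui and Z.-Y.~Fan, ``Critical phenomenon of quantum BTZ black holes,'' arXiv:2505.23188.
\bibitem{Nazario} R.~Nazario, ``Specific heats for rotating quantum BTZ black holes in extended thermodynamics,'' arXiv:2502.02156.
\bibitem{CEH} A.~Climent, R.~Emparan and R.~A.~Hennigar, ``Chemical potential and charge in quantum black holes,'' arXiv:2404.15148.
\bibitem{Feng} Y.~Feng, H.~Ma, R.~B.~Mann, Y.~Xue and M.~Zhang, ``Quantum charged black holes,'' arXiv:2404.07192.
\bibitem{BHK} D.~Bhattacharya, R.~A.~Hennigar and D.~Kubiz\v{n}\'ak, ``Charged rotating quantum black holes'' (2025).
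\bibitem{CS} Y.~Cao and A.~Svesko, ``Action integrals for quantum BTZ black holes,'' arXiv:2601.21779.
\bibitem{CEJM} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, ``Charged AdS black holes and catastrophic holography,'' arXiv:hep-th/9902170.
\end{thebibliography}

\end{document}
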